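# Equivariant pyramids and concentration of group actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakajima and Shioya introduced box and observable distances between metric measure spaces with group actions. We prove that passing to the orbit space is Lipschitz for both distances, with absolute constants, and that forgetting the group is a proper map for the observable distance. We then solve their compactification problem. Equivariant pyramids form a compact metric space. The equivariant pyramid alone does not determine the concentration topology, but together with the ordinary pyramid it does. As an application, we answer their question on the concentration of lens spaces.

## 1. Introduction

An *mm-space* is a complete separable metric space $X$ with a fully supported Borel probability measure $\mu_X$. Let $\mathcal X$ be the set of isomorphism classes of mm-spaces. Let $\mathcal X_{\rm eq}$ be the set of equivariant isomorphism classes of pairs $\mathbf X=(X,G)$, where $G$ is a closed subgroup of the group $\operatorname{Aut}(X)$ of measure-preserving isometries. We also write $\mathbf Y=(Y,H)$ and $\mathbf X_n=(X_n,G_n)$. A group that acts non-effectively is replaced by its image.

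### Previous results

Nakajima and Shioya [NS] extended Gromov's box distance $\square$ and observable distance $d_{\rm conc}$ to $\mathcal X_{\rm eq}$. They proved the following.

- The map $\mathbf X\mapsto X/G$ is $\square$-continuous [NS, Theorem 5.4]. No uniform modulus is given.
- If $D_\kappa$ bounds the $\kappa$-observable diameters of $X$ and $Y$, then [NS, Theorem 5.7]
$$d_{\rm conc}(X/G,Y/H)\le\sqrt{3(D_\kappa+1)\,d_{\rm conc}(\mathbf X,\mathbf Y)}+\kappa .$$
- The map $\mathbf X\mapsto X$ is proper for $\square$ [NS, Theorem 6.5].
- Ellipsoids with cyclic actions $\square$-converge to a Gaussian space with its Hopf action, provided that their normalized axes converge in $\ell^2$ [NS, Theorem 7.1].

They asked whether pointwise convergence of the axes gives $d_{\rm conc}$-convergence [NS, Problem 7.2]. They also asked whether Gromov's compactification by pyramids [G, S1] has an analogue for $\mathcal X_{\rm eq}$ [NS, §8]. They named two obstacles: showing that a limit of pyramids is a pyramid, and defining measurements for group actions.

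Pyramids have since been developed for geometric data sets and asymmetric spaces [Y1, Y2], and represented by extended metric measure spaces [GSV]. Hopf quotients of Gaussian pyramids are studied as ordinary pyramids in [S2, SY]. Quotient estimates for a different distance, which uses one fixed group and exactly invariant couplings, appear in [MNN]. To my knowledge, the four results above remain the best known for $\mathcal X_{\rm eq}$, and both questions have remained open.

### New results

**Theorem A.** For all $\mathbf X,\mathbf Y\in\mathcal X_{\rm eq}$,
$$\square(X/G,Y/H)\le 12\,\square(\mathbf X,\mathbf Y),\qquad d_{\rm conc}(X/G,Y/H)\le 6\,d_{\rm conc}(\mathbf X,\mathbf Y).$$

Trivial groups show that these bounds are optimal up to the constants.

**Theorem B.** If $(X_n)$ is $d_{\rm conc}$-Cauchy, then $(\mathbf X_n)$ has a $d_{\rm conc}$-Cauchy subsequence. If $d_{\rm conc}(X_n,Y)\to0$, then a subsequence of $(\mathbf X_n)$ converges in $d_{\rm conc}$ to $(Y,H)$ for some closed subgroup $H\subset\operatorname{Aut}(Y)$.

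No order on $\mathcal X_{\rm eq}$ is specified in [NS]. We use equivariant factor maps. Write $\mathbf Y\prec\mathbf X$ if there is a 1-Lipschitz map $q:X\to Y$ with
$$q_*\mu_X=\mu_Y,\qquad \{q\circ g:g\in G\}=\{h\circ q:h\in H\}.$$
An *equivariant pyramid* is a nonempty, $\square$-closed, downward closed and upward directed subset of $\mathcal X_{\rm eq}$. Let $\Pi_{\rm eq}$ be the set of these, and put $\mathcal P_{\mathbf X}=\{\mathbf Y:\mathbf Y\prec\mathbf X\}$.

Closed sets $\mathcal P_n$ *converge weakly* to a closed set $\mathcal P$ if every element of $\mathcal P$ is the $\square$-limit of a sequence $\mathbf X_n\in\mathcal P_n$, and every subsequential limit of any sequence $\mathbf X_n\in\mathcal P_n$ lies in $\mathcal P$. For trivial groups these definitions give Gromov's space $\Pi$ and the ordinary pyramid $\mathcal P_X$.

**Theorem C.**

1. Every weak limit of equivariant pyramids is an equivariant pyramid. Weak convergence is induced by an explicit metric $\varrho$, and $(\Pi_{\rm eq},\varrho)$ is compact.
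2. The map $\mathbf X\mapsto\mathcal P_{\mathbf X}\in\Pi_{\rm eq}$ is injective, has dense image, and satisfies $\varrho(\mathcal P_{\mathbf X},\mathcal P_{\mathbf Y})\le\sqrt{d_{\rm conc}(\mathbf X,\mathbf Y)}$. It is not a topological embedding.
3. The map $\mathbf X\mapsto(\mathcal P_{\mathbf X},\mathcal P_X)$ is a topological embedding of $(\mathcal X_{\rm eq},d_{\rm conc})$ into $\Pi_{\rm eq}\times\Pi$.
4. The formula $Q(\mathcal P)=\{X/G:(X,G)\in\mathcal P\}$ defines a continuous map $Q:\Pi_{\rm eq}\to\Pi$, and $Q(\mathcal P_{\mathbf X})=\mathcal P_{X/G}$.

Thus the closure of the image in (3) is a metrizable compactification of $(\mathcal X_{\rm eq},d_{\rm conc})$. Both $\mathbf X\mapsto X$ and $\mathbf X\mapsto X/G$ extend continuously to it, with values in $\Pi$.

For the application, let $n=n(j)\to\infty$ and $a_{1j}\ge\dots\ge a_{nj}>0$. Let $\zeta$ be uniform on the sphere of radius $\sqrt n$ in $\mathbb C^n$. Let $E_j$ be the ellipsoid carrying the law of $(a_{ij}\zeta_i)_{i\le n}$, with the Euclidean distance. Let $Z_1,Z_2,\dots$ be independent standard complex Gaussians, normalized by $\mathbb E|Z_i|^2=1$. Let $\Gamma_a^m$ be the support of the law of $(a_iZ_i)_{i\le m}$, equipped with this law and the Euclidean distance. We allow $m=\infty$ when $a\in\ell^2$. The group $U(1)$ and its subgroup $\mathbb Z_j$ of $j$-th roots of unity act by scalar multiplication.

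**Theorem D.** Suppose that $a_{ij}\to a_i<\infty$ for each $i$. Then
$$\mathcal P_{(E_j,\mathbb Z_j)}\to\mathcal P_a:=\overline{\bigcup_{m<\infty}\mathcal P_{(\Gamma_a^m,U(1))}},\qquad \mathcal P_{E_j/\mathbb Z_j}\to Q(\mathcal P_a).$$
If $a\in\ell^2$, then $d_{\rm conc}\big((E_j,\mathbb Z_j),(\Gamma_a^\infty,U(1))\big)\to0$.

The last assertion answers [NS, Problem 7.2]. We list the axes in decreasing order, as in [KS]. Some such convention is necessary, since otherwise the limits $a_i$ could miss the longest axis.

## 2. Preliminaries

We write $fg$ for $f\circ g$. The Ky Fan metric on the space $L^0$ of real random variables is
$$\mathsf k(u,v)=\inf\{\varepsilon:\mathbb P(|u-v|>\varepsilon)\le\varepsilon\}.$$
Given a coupling $\pi$ of $\mu_X$ and $\mu_Y$, we regard functions on $X$ and on $Y$ as elements of $L^0(\pi)$. We recall the two distances of [NS].

The distance $\square(\mathbf X,\mathbf Y)$ is the infimum of those $\varepsilon$ for which some coupling $\pi$ has the following property. Every $g\in G$, and every $h\in H$, belongs to a pair $(g,h)\in G\times H$ admitting a closed set $S$ with $\pi(S)>1-\varepsilon$ and
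$$|d_X(gx_1,x_2)-d_Y(hy_1,y_2)|\le\varepsilon\quad\text{for all }(x_1,y_1),(x_2,y_2)\in S.\tag{2.1}$$

For the observable distance, put $\Lambda_g=\{(f,fg):f\in\operatorname{Lip}_1(X)\}\subset L^0\times L^0$, and give $L^0\times L^0$ the maximum metric. Let $\rho(g,h)$ be the Hausdorff distance $d_H(\Lambda_g,\Lambda_h)$. Let $d^\pi_{\rm conc}(\mathbf X,\mathbf Y)$ be the Hausdorff distance between the families $\{\Lambda_g\}_{g\in G}$ and $\{\Lambda_h\}_{h\in H}$. Then $d_{\rm conc}=\inf_\pi d_{\rm conc}^\pi$.

For all $f\in\operatorname{Lip}_1(X)$ and $f'\in\operatorname{Lip}_1(Y)$,
$$\mathsf k(fg,f'h)\le\mathsf k(f,f')+2\rho(g,h).\tag{2.2}$$
Indeed, for $r>\rho(g,h)$ choose $f''\in\operatorname{Lip}_1(Y)$ with $\mathsf k(f,f'')<r$ and $\mathsf k(fg,f''h)<r$, and use $\mathsf k(f''h,f'h)=\mathsf k(f'',f')$.

We use the following known facts.

**(F1)** [NS, §§3–4] The group $\operatorname{Aut}(X)$ is compact and metrizable. On it, convergence in measure, pointwise convergence and uniform convergence on compact sets coincide. Both $\square$ and $d_{\rm conc}$ are metrics on $\mathcal X_{\rm eq}$ that extend Gromov's metrics, and $d_{\rm conc}\le4\square$. The map $\mathbf X\mapsto X$ is continuous for each of them.

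**(F2)** [NS, Theorem 6.5] If $\square(X_n,Y)\to0$, then a subsequence of $(\mathbf X_n)$ $\square$-converges to some $(Y,H)$.

**(F3)** [S1, Chapter 4] A family in $(\mathcal X,\square)$ is relatively compact if and only if, for every $\varepsilon>0$, there is $L$ with the following property. Each member contains at most $L$ Borel sets of diameter at most $\varepsilon$ whose union has measure at least $1-\varepsilon$ and diameter at most $L$.

**(F4)** [S1, Chapters 6–7] The space $\Pi$ is compact and metrizable, and $X\mapsto\mathcal P_X$ is a topological embedding of $(\mathcal X,d_{\rm conc})$.

By Arzelà–Ascoli, a subset of $\operatorname{Lip}_1(X)$ that is bounded at one point is relatively compact in $L^0$, and $\operatorname{Lip}_1(X)$ is closed in $L^0$. We write $m_G$ for the Haar probability measure of $G$.

## 3. Proof of Theorem A

**The observable distance.** We replace the Haar mean used in [NS] by a median. Suppose that $d_{\rm conc}^\pi(\mathbf X,\mathbf Y)<\varepsilon$, and let $f\in\operatorname{Lip}_1(X)$ be $G$-invariant. Choose $f'\in\operatorname{Lip}_1(Y)$ with $\mathsf k(f,f')<\varepsilon$. By (2.2), $\mathsf k(f,f'h)<3\varepsilon$ for every $h\in H$.

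Let $f''(y)$ be the smallest median of $h\mapsto f'(hy)$ under $m_H$. Then $f''$ is $H$-invariant and 1-Lipschitz. If $|f(x)-f''(y)|>3\varepsilon$, then $|f(x)-f'(hy)|>3\varepsilon$ for a set of $h$ of measure at least $1/2$. Fubini's theorem gives
$$\pi(|f-f''|>3\varepsilon)\le6\varepsilon .$$
The same holds with $X$ and $Y$ exchanged. Invariant 1-Lipschitz functions are exactly the 1-Lipschitz functions on the quotient. Pushing $\pi$ forward therefore gives $d_{\rm conc}(X/G,Y/H)\le6\varepsilon$.

**The box distance.** Let $\pi$ and $\varepsilon$ be as in the definition of $\square$. We may take all the sets $S$ compact. Apply (2.1) with $h=\mathrm{id}$, obtaining $g$ and a set $S_0$. Taking the two points equal shows that $d_X(gx,x)\le\varepsilon$ for $(x,y)\in S_0$. Hence $|d_X-d_Y|\le2\varepsilon$ on $S_0\times S_0$. Define the closed set
$$\Theta=\{(x,y):\text{there is }y'\text{ with }(x,y')\in S_0\text{ and }d_Y(Hy,y')\le\varepsilon\}.$$

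Now fix any $g\in G$, and take $h$ and $S$ as in (2.1). The projection $D$ of $S\cap S_0$ to $X$ has measure at least $1-2\varepsilon$. Suppose that $(x,y)\in S$ and $gx\in D$, say $(gx,y')\in S\cap S_0$. Then (2.1) gives $d_Y(hy,y')\le\varepsilon$, so $(gx,y)\in\Theta$. Thus
$$\pi\{(x,y):(gx,y)\notin\Theta\}\le3\varepsilon\quad\text{for every }g\in G.$$
By Fubini's theorem, the set
$$T_1=\big\{(x,y):m_G\{g:(gx,y)\in\Theta\}>1/2\big\}$$
has measure at least $1-6\varepsilon$.

Let $(x_1,y_1),(x_2,y_2)\in T_1$ and $g_0\in G$. Two sets of measure greater than $1/2$ intersect, so some $g$ satisfies both $(gg_0x_1,y_1)\in\Theta$ and $(gx_2,y_2)\in\Theta$. With $y_1',y_2'$ as in the definition of $\Theta$,
$$d_{Y/H}([y_1],[y_2])\le d_Y(y_1',y_2')+2\varepsilon\le d_X(g_0x_1,x_2)+4\varepsilon .$$
Hence $d_{Y/H}\le d_{X/G}+4\varepsilon$ on $T_1\times T_1$. Symmetrically, $d_{X/G}\le d_{Y/H}+4\varepsilon$ on $T_2\times T_2$ for a set $T_2$ of measure at least $1-6\varepsilon$. The push-forward of $\pi$ and the closure of the image of $T_1\cap T_2$ give $\square(X/G,Y/H)\le12\varepsilon$. ∎

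## 4. Proof of Theorem B

Say that $T:\operatorname{Lip}_1(Y)\to\operatorname{Lip}_1(X)$ *preserves joint laws* if $(Tf_1,\dots,Tf_r)$ and $(f_1,\dots,f_r)$ always have the same law.

**Lemma 4.1.** Such a map has the form $Tf=fq$, where $q:X\to Y$ is 1-Lipschitz and measure-preserving.

*Proof.* Let $(y_i)$ be dense in $Y$, and put $f_i=d_Y(y_i,\cdot)$. Then $d_Y(y,y')=\sup_i|f_i(y)-f_i(y')|$. The map $J=(f_i):Y\to\mathbb R^{\mathbb N}$ is continuous and injective, hence a Borel isomorphism onto a Borel set.

The map $J'=(Tf_i)$ has the same law as $J$. So $q=J^{-1}J'$ is defined on a set of full measure, preserves measure, and is 1-Lipschitz there. It extends to $X$ by density. For any $f$, the pairs $(Tf,J')$ and $(f,J)$ have the same law. Hence $Tf=fq$ almost everywhere, and so everywhere. ∎

**A common probability space.** In the Cauchy case, pass to a subsequence with $d_{\rm conc}(X_n,X_{n+1})<2^{-n}$ and glue the corresponding couplings in a chain. In the convergent case, glue almost optimal couplings along $Y$. In either case, the sets $L_n=\operatorname{Lip}_1(X_n)$ lie in one space $L^0(\Omega)$ and form a Cauchy sequence for $d_H$. In the convergent case, $L_n\to L=\operatorname{Lip}_1(Y)$.

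**Compactness.** Let $L_n^0$ consist of the functions in $L_n$ that have $0$ as a median. We claim that $\bigcup_nL_n^0$ is totally bounded.

Given $0<\delta<1/4$, choose $m$ with $d_H(L_n,L_m)<\delta$ for all $n\ge m$. For these $n$, every $f\in L_n^0$ is $\delta$-close to some $f'\in L_m$ with
$$\mathbb P(f'\le1)\ge1/4,\qquad\mathbb P(f'\ge-1)\ge1/4.$$
Such $f'$ are uniformly bounded at the center of a fixed ball of measure greater than $3/4$. They therefore form a relatively compact set. For the same reason each $L_n^0$ with $n<m$ is relatively compact. This proves the claim.

Each $\Lambda_g$ is closed and invariant under adding constant pairs $(c,c)$. Hausdorff distances between such sets are unchanged on passing to the metric quotient $V=(L^0\times L^0)/\mathbb R(1,1)$. Since $f$ and $fg$ have the same medians, the claim shows that all $\Lambda_g$, for $g\in G_n$ and $n\ge1$, lie in one compact subset of $V$.

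The nonempty closed subsets of a compact metric space form a compact space under $d_H$. Applying this twice, we find a subsequence along which $\mathcal G_n=\{\Lambda_g:g\in G_n\}$ converges to a compact family $\mathcal G$. Since
$$d_{\rm conc}(\mathbf X_n,\mathbf X_m)\le d_H(\mathcal G_n,\mathcal G_m),$$
this proves the first assertion.

**Identification of the limit.** Assume the convergent case. Let $\Lambda=\lim\Lambda_{g_n}\in\mathcal G$, viewed as a closed subset of $L^0\times L^0$. Then $\Lambda\subset L\times L$, and both its projections are dense in $L$.

If $(u_i,v_i)\in\Lambda$ for $i\le r$, then $(u_i)$ and $(v_i)$ have the same joint law, because this holds for each $\Lambda_{g_n}$. In particular $\mathsf k(u_1,u_2)=\mathsf k(v_1,v_2)$. Since $L$ is complete and $\Lambda$ is closed, $\Lambda$ is the graph of a bijection of $L$ that preserves joint laws. Lemma 4.1, applied to this bijection and its inverse, shows that $\Lambda=\Lambda_h$ for some $h\in\operatorname{Aut}(Y)$.

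The set $H=\{h:\Lambda_h\in\mathcal G\}$ is closed, since $h\mapsto\Lambda_h$ is continuous. By (2.2),
$$\rho(g_ng_n',hh')\le\rho(g_n,h)+2\rho(g_n',h'),$$
so $H$ is closed under products. A nonempty closed subsemigroup of a compact group is a subgroup. Finally, $d_{\rm conc}(\mathbf X_n,(Y,H))\le d_H(\mathcal G_n,\mathcal G)\to0$. ∎

## 5. The equivariant Lipschitz order

Suppose that $q$ witnesses $\mathbf Y\prec\mathbf X$. Since $q(X)$ is dense, the identity $qg=\theta(g)q$ defines a continuous surjective homomorphism $\theta:G\to H$. In particular $\theta_*m_G=m_H$.

Conversely, every $G$-invariant pseudometric $d'\le d_X$ defines a *factor* dominated by $\mathbf X$. To obtain it, take the completed metric quotient of $(X,d')$, the push-forward measure and the image of $G$.

**Lemma 5.1.** The relation $\prec$ is a partial order. If $\mathbf Y_n\prec\mathbf X_n$, and $\mathbf X_n\to\mathbf X$ and $\mathbf Y_n\to\mathbf Y$ in $d_{\rm conc}$, then $\mathbf Y\prec\mathbf X$.

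*Proof.* For the first statement only antisymmetry needs proof. Suppose that $q:X\to Y$ and $p:Y\to X$ witness the two relations. Then $d_X(pqx,pqx')\le d_X(x,x')$, and both sides have the same law under $\mu_X^{\otimes2}$. They are therefore equal everywhere. So $q$ is an isometric embedding with dense image, and hence an equivariant isomorphism.

For the second statement, let $q_n,\theta_n$ witness $\mathbf Y_n\prec\mathbf X_n$. Choose couplings of $X$ with $X_n$, and of $Y_n$ with $Y$, for which $d^\pi_{\rm conc}<\varepsilon_n\to0$. Gluing them through $q_n$ gives a coupling $\sigma_n$ of $X$ and $Y$.

Call $(g,h)\in G\times H$ *$n$-related* if some $g'\in G_n$ satisfies $\rho(g,g')<\varepsilon_n$ and $\rho(\theta_n(g'),h)<\varepsilon_n$. Every $g$ and every $h$ belongs to an $n$-related pair.

Given $f\in\operatorname{Lip}_1(Y)$, choose $f_n'\in\operatorname{Lip}_1(Y_n)$ within $\varepsilon_n$ of $f$, and then $f_n\in\operatorname{Lip}_1(X)$ within $\varepsilon_n$ of $f_n'q_n$. By (2.2), for all $n$-related $(g,h)$,
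$$\mathsf k_{\sigma_n}(f_n,f)\le2\varepsilon_n,\qquad\mathsf k_{\sigma_n}(f_ng,fh)\le6\varepsilon_n.\tag{5.1}$$

Pass to a subsequence along which $\sigma_n$ converges weakly to a coupling $\sigma$. By Skorokhod's representation theorem, $\mathsf k_{\sigma_n}\to\mathsf k_\sigma$ uniformly on $\operatorname{Lip}_1(X)\times\operatorname{Lip}_1(Y)$. Hence $f_n$ converges in measure to a function $Tf\in\operatorname{Lip}_1(X)$ that equals $f$ $\sigma$-almost everywhere. The map $T$ preserves joint laws, so $Tf=fq$ by Lemma 4.1.

If $(g,h)$ is a subsequential limit of $n$-related pairs, then (5.1) gives $fqg=fhq$ for all $f$. Thus $qg=hq$. By compactness of $G$ and $H$, every $g$ and every $h$ occurs in such a limit. ∎

It follows that each $\mathcal P_{\mathbf X}$ is an equivariant pyramid and that $\mathbf X\mapsto\mathcal P_{\mathbf X}$ is injective.

## 6. Equivariant measurements

Gromov's measurements are images of 1-Lipschitz maps to a cube. An equivariant measurement must include all translates of such a map, and these can generate an arbitrarily large space. We recover compactness by first averaging the map against a bounded density on the group.

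Give $\mathbb R^N$ the maximum norm $|\cdot|$. Let $\mathcal F_N(X)$ be the set of 1-Lipschitz maps $X\to[-N,N]^N$. Adding zero coordinates gives $\mathcal F_N\subset\mathcal F_{N'}$ for $N\le N'$. Let $D_N(G)$ be the set of probability measures $\kappa\le Nm_G$, and put
$$A_\kappa F(x)=\int_GF(gx)\,d\kappa(g).$$
The operator $A_\kappa$ preserves $\mathcal F_N(X)$. For $u\in\mathcal F_N(X)$ define
$$d_{u,N}(x,x')=\sup_{\beta\in D_N(G)}\int_G|u(gx)-u(gx')|\,d\beta(g).$$
This is a $G$-invariant pseudometric bounded by $\min(d_X,2N)$. Let $\mathbf X[u,N]\prec\mathbf X$ be the corresponding factor. The *$N$-measurement* of $\mathbf X$ is
$$\mathcal M_N(\mathbf X)=\{\mathbf X[A_\kappa F,N]:F\in\mathcal F_N(X),\ \kappa\in D_N(G)\}.$$

In the next proposition, distances and closures in $\mathcal X_{\rm eq}$ refer to $\square$ unless indicated otherwise.

**Proposition 6.1.**

- **(M1)** If $\mathbf Y\prec\mathbf X$, then $\mathcal M_N(\mathbf Y)\subset\mathcal M_N(\mathbf X)$.
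- **(M2)** $d_H(\mathcal M_N(\mathbf X),\mathcal M_N(\mathbf Y))\le12N^{3/2}\sqrt{d_{\rm conc}(\mathbf X,\mathbf Y)}$.
- **(M3)** $\square(\mathbf X,\mathcal M_N(\mathbf X))\to0$ as $N\to\infty$.
- **(M4)** The closure $\mathcal K_N$ of $\bigcup_{\mathbf X}\mathcal M_N(\mathbf X)$ is compact.
- **(M5)** For all $N$ and $\delta>0$ there is $N'$ with the following property. For every $\mathbf X$ and every $\mathbf A\in\mathcal M_N(\mathbf X)$, some $\mathbf B\in\mathcal M_{N'}(\mathbf X)$ satisfies $\square(\mathbf A,\mathcal M_N(\mathbf B))\le\delta$.

We need three lemmas and the following observation.

> $(*)$ If $\lambda$ couples $m_G$ and $m_H$, then $D_N(G)$ is exactly the set of first marginals of probability measures $\le N\lambda$. The same holds for $D_N(H)$ and second marginals.

Indeed, a measure $\varphi\,m_G$ lifts to $\varphi(g)\,d\lambda(g,h)$.

Call a closed set $R\subset G\times H$ a *correspondence* if it contains the identity and projects onto both factors. Let $R^l$ be the set of products of $l$ elements of $R$.

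**Lemma 6.2.** For every correspondence $R$, some coupling of $m_G$ and $m_H$ is supported in $R^2$.

*Proof.* Both projections of the compact set $R$ have Borel sections. So there are probability measures $\alpha,\alpha'$ on $R$ such that $\alpha$ has first marginal $m_G$ and $\alpha'$ has second marginal $m_H$. Convolving Haar measure with any probability measure, on either side, gives Haar measure. Hence $\alpha*\alpha'$ is the required coupling. ∎

**Lemma 6.3.** Let $\pi$ couple $\mu_X$ and $\mu_Y$, let $\lambda$ couple $m_G$ and $m_H$, and let $R$ be a correspondence. Suppose that $u\in\mathcal F_N(X)$, $v\in\mathcal F_N(Y)$ and $\eta>0$ satisfy
$$\iint|u(gax)-v(hby)|\,d\lambda(g,h)\,d\pi(x,y)\le\eta\quad\text{for all }(a,b)\in R.$$
Then $\square(\mathbf X[u,N],\mathbf Y[v,N])\le2\sqrt{N\eta}$.

*Proof.* Put $e_{a,b}(x,y)=N\int|u(gax)-v(hby)|\,d\lambda(g,h)$. By $(*)$, both pseudometrics are suprema over the same set of measures $\le N\lambda$. Therefore
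$$|d_{u,N}(ax_1,x_2)-d_{v,N}(by_1,y_2)|\le e_{a,b}(x_1,y_1)+e_{\mathrm{id},\mathrm{id}}(x_2,y_2).$$
Let $t=\sqrt{N\eta}$. By Markov's inequality, the set $S=\{e_{a,b}\le t,\ e_{\mathrm{id},\mathrm{id}}\le t\}$ has measure at least $1-2t$. On $S\times S$ the left side is at most $2t$. Push $\pi$ and $S$ forward to the factors and take closures. ∎

The next lemma is Bogolyubov's almost periodicity argument, in its standard form for compact groups. Let $T_gf=fg$ act on $L^2(\mu_X;\mathbb C)$, so that $A_\kappa=\int T_g\,d\kappa(g)$.

**Lemma 6.4.** For all $N$ and $\varepsilon>0$ there is an integer $L=L(N,\varepsilon)$ such that the following holds for every $\mathbf X$ and every $\kappa\in D_N(G)$.

1. There is a Borel partition of $G$ into at most $L$ cells such that $\|(T_g-T_{g'})A_\kappa\|\le\varepsilon$ whenever $g,g'$ lie in the same cell.
2. There is $\beta\in D_L(G)$ with $\|A_\kappa A_\beta-A_\kappa\|\le\varepsilon$.

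*Proof.* We may assume $\varepsilon<1$. The map $T$ is a strongly continuous unitary representation of the opposite group of $G$. It is thus a direct sum of finite-dimensional irreducible representations $\tau$, and on each of them $A_\kappa$ acts as $\tau(\kappa)=\int\tau\,d\kappa$. Plancherel's formula, summed over isomorphism classes, gives
$$\sum_\tau\dim\tau\,\|\tau(\kappa)\|_{\rm HS}^2=\|d\kappa/dm_G\|_2^2\le N.$$
Let $\sigma$ be the direct sum of one copy of each $\tau$ with $\|\tau(\kappa)\|>\varepsilon/2$. Then $\dim\sigma\le4N/\varepsilon^2$.

Partition the unitary group of that dimension into at most $L(N,\varepsilon)$ Borel sets of diameter at most $\varepsilon$ in operator norm. Pull this partition back by $\sigma$. The set $B=\{g:\|\sigma(g)-I\|\le\varepsilon\}$ contains a translate of every cell, so $m_G(B)\ge1/L$. Let $\beta$ be normalized Haar measure on $B$.

On the irreducibles that occur in $\sigma$, both estimates hold by construction. On the others they hold because $\|\tau(\kappa)\|\le\varepsilon/2$. ∎

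### Proof of Proposition 6.1

**(M1)** Let $q,\theta$ witness $\mathbf Y\prec\mathbf X$. By $(*)$, $\theta_*$ maps $D_N(G)$ onto $D_N(H)$. Hence $d_{vq,N}(x,x')=d_{v,N}(qx,qx')$ for $v\in\mathcal F_N(Y)$. Also $A_\kappa(Fq)=(A_{\theta_*\kappa}F)q$. It follows that
$$\mathbf X[A_\kappa(Fq),N]\cong\mathbf Y[A_{\theta_*\kappa}F,N]\qquad(F\in\mathcal F_N(Y),\ \kappa\in D_N(G)),\tag{6.1}$$
which proves (M1).

**(M2)** Suppose that $d_{\rm conc}^\pi(\mathbf X,\mathbf Y)<\varepsilon$. By (2.2),
$$R=\{(g,h):\mathsf k(fg,f'h)\le\mathsf k(f,f')+2\varepsilon\text{ for all }f\in\operatorname{Lip}_1(X),\ f'\in\operatorname{Lip}_1(Y)\}$$
is a correspondence. Elements of $R^l$ satisfy the same inequality with $2l\varepsilon$ in place of $2\varepsilon$. Let $\lambda$ be the coupling given by Lemma 6.2.

Take $F\in\mathcal F_N(X)$ and $\kappa\in D_N(G)$. Approximating each coordinate and truncating gives $F'\in\mathcal F_N(Y)$ with $\mathsf k(F_i,F_i')<\varepsilon$ for all $i$. Lift $\kappa$ to $\tilde\kappa\le N\lambda$, and let $\kappa'\in D_N(H)$ be the second marginal of $\tilde\kappa$. For $u=A_\kappa F$ and $v=A_{\kappa'}F'$ we have
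$$u(gax)-v(hby)=\int\big(F(sgax)-F'(thby)\big)\,d\tilde\kappa(s,t).\tag{6.2}$$
If $(s,t),(g,h)\in R^2$ and $(a,b)\in R$, then $(sga,thb)\in R^5$. Hence $\mathsf k(F_isga,F_i'thb)\le11\varepsilon$. These functions are bounded by $N$, so their $L^1(\pi)$-distance is at most $11(2N+1)\varepsilon\le33N\varepsilon$.

Summing over $i$, we see that Lemma 6.3 applies with $\eta=33N^2\varepsilon$. It gives
$$\square(\mathbf X[u,N],\mathbf Y[v,N])\le2\sqrt{33N^3\varepsilon}\le12N^{3/2}\sqrt\varepsilon .$$
By symmetry, (M2) follows.

**(M3)** Given $\varepsilon>0$, choose a compact $G$-invariant set $K$ with $\mu_X(K)>1-\varepsilon$. Choose an $\varepsilon$-net $x_1,\dots,x_r$ of $K$, allowing repetitions so that $r\ge\operatorname{diam}K$. Put $F_i=\min(d_X(x_i,\cdot),r)$. Then
$$|F(x)-F(x')|\ge d_X(x,x')-2\varepsilon\qquad(x,x'\in K).$$

The set $U=\{g:\max_{x\in K}d_X(gx,x)<\varepsilon\}$ is open and nonempty. Let $\kappa$ be normalized Haar measure on $U$, let $u=A_\kappa F$, and let $N\ge\max(r,1/m_G(U))$. For $g\in U$ and $x\in K$ we have $|u(gx)-F(x)|\le2\varepsilon$. Taking $\beta=\kappa$ in the definition of $d_{u,N}$ gives
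$$d_X-6\varepsilon\le d_{u,N}\le d_X\quad\text{on }K\times K.$$
Since $K$ is invariant, the graph of the factor map over $K$ shows that $\square(\mathbf X,\mathbf X[u,N])\le6\varepsilon$.

**(M4)** Let $u=A_\kappa F$ and $\delta>0$. Apply Lemma 6.4(1) with $\varepsilon=\delta^2/N^3$, and choose an element $g_l$ in each nonempty cell $C_l$. Put
$$e(x)=N\sum_l\int_{C_l}|u(gx)-u(g_lx)|\,dm_G(g).$$
For $g\in C_l$, each coordinate satisfies $\|u_ig-u_ig_l\|_2\le N\varepsilon$. Thus $\int e\,d\mu_X\le\delta^2$, and $\mu_X(e\le\delta)\ge1-\delta$. Moreover,
$$d_{u,N}(x,x')\le e(x)+e(x')+\max_l|u(g_lx)-u(g_lx')|.$$

The map $x\mapsto(u(g_lx))_l$ takes values in a cube of side $2N$ and dimension at most $NL$. Subdividing this cube splits $\{e\le\delta\}$ into sets of $d_{u,N}$-diameter at most $3\delta$. Their number is bounded in terms of $N$ and $\delta$ only. Since also $d_{u,N}\le2N$, (F3) shows that the underlying spaces of all $N$-measurements form a relatively compact family. Now apply (F2).

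**(M5)** Let $\mathbf A=\mathbf X[A_\kappa F,N]$. Take $L$ and $\beta$ from Lemma 6.4(2) with $\varepsilon=\delta^2/(8N^3)$. Put
$$N'=\max(N,L),\qquad w=A_\beta F,\qquad\mathbf B=\mathbf X[w,N']\in\mathcal M_{N'}(\mathbf X).$$
Since $\beta\in D_{N'}(G)$, the map $F^*=A_\beta w$ satisfies $|F^*(x)-F^*(x')|\le d_{w,N'}(x,x')$. It therefore descends to a 1-Lipschitz map from $\mathbf B$ to $[-N,N]^N$. By (6.1), $\mathbf X[A_\kappa F^*,N]\in\mathcal M_N(\mathbf B)$.

We have $\|A_\kappa A_\beta^2-A_\kappa\|\le2\varepsilon$, so $\int|A_\kappa F^*-A_\kappa F|\,d\mu_X\le2N^2\varepsilon$. Apply Lemma 6.3 with $\pi$, $\lambda$ and $R$ all diagonal. It gives
$$\square(\mathbf A,\mathbf X[A_\kappa F^*,N])\le2\sqrt{2N^3\varepsilon}=\delta .\qquad∎$$

## 7. Proof of Theorem C

With Proposition 6.1 available, part (1) follows the outline of the non-equivariant theory in [S1, Chapter 6].

**Limits of pyramids are pyramids.** Let equivariant pyramids $\mathcal P_n$ converge weakly to a closed set $\mathcal P$. Then $\mathcal P$ contains the one-point space.

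Suppose that $\mathbf Y\prec\mathbf X\in\mathcal P$, and choose $\mathbf X_n\in\mathcal P_n$ converging to $\mathbf X$. Since $\mathcal M_N(\mathbf X_n)\subset\mathcal P_n$, (M2) gives $\mathcal M_N(\mathbf X)\subset\mathcal P$. By (M1), $\mathcal M_N(\mathbf Y)\subset\mathcal P$ for every $N$. Hence $\mathbf Y\in\mathcal P$ by (M3).

Now let $\mathbf X,\mathbf Y\in\mathcal P$ be limits of $\mathbf X_n,\mathbf Y_n\in\mathcal P_n$. Choose $\mathbf Z_n\in\mathcal P_n$ dominating both, through maps $p_n$ and $q_n$. Replace $\mathbf Z_n$ by its factor for the invariant pseudometric
$$\max\{d_{X_n}(p_nz,p_nz'),\ d_{Y_n}(q_nz,q_nz')\}.$$
This factor lies in $\mathcal P_n$ and still dominates both spaces. Intersecting the preimages of the sets that (F3) provides for $X_n$ and $Y_n$, we see that $(Z_n)$ satisfies the criterion in (F3). By (F2), a subsequence of $(\mathbf Z_n)$ converges to some $\mathbf Z\in\mathcal P$. By Lemma 5.1, $\mathbf Z$ dominates $\mathbf X$ and $\mathbf Y$. Thus $\mathcal P\in\Pi_{\rm eq}$.

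**Sequential compactness.** By (M3) and (M4), $(\mathcal X_{\rm eq},\square)$ is separable. In a separable metric space, every sequence of closed sets has a weakly convergent subsequence, by Kuratowski's selection theorem. So every sequence in $\Pi_{\rm eq}$ has a subsequence that converges weakly in $\Pi_{\rm eq}$.

**The metric.** Let $\mathcal M_N(\mathcal P)$ be the closure of $\bigcup_{\mathbf X\in\mathcal P}\mathcal M_N(\mathbf X)$. It is a nonempty compact subset of $\mathcal P\cap\mathcal K_N$. By (M3),
$$\mathcal P=\overline{\bigcup_N\mathcal M_N(\mathcal P)}.\tag{7.1}$$
Since $\square\le1$, the formula
$$\varrho(\mathcal P,\mathcal P')=\sum_{N\ge1}\frac{d_H(\mathcal M_N(\mathcal P),\mathcal M_N(\mathcal P'))}{12\cdot2^NN^{3/2}}$$
therefore defines a metric.

Suppose that $\mathcal P_n\to\mathcal P$ weakly, and fix $N$. By (M2), every point of $\mathcal M_N(\mathcal P)$ is a limit of points of $\mathcal M_N(\mathcal P_n)$.

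Conversely, let $\mathbf A$ be a subsequential limit of points $\mathbf A_n\in\mathcal M_N(\mathcal P_n)$. We may assume that $\mathbf A_n\in\mathcal M_N(\mathbf X_n)$ with $\mathbf X_n\in\mathcal P_n$. Given $\delta>0$, (M5) provides $\mathbf B_n\in\mathcal P_n\cap\mathcal K_{N'}$ with $\square(\mathbf A_n,\mathcal M_N(\mathbf B_n))\le\delta$. Along a further subsequence, $\mathbf B_n\to\mathbf B\in\mathcal P$. By (M2), $\square(\mathbf A,\mathcal M_N(\mathbf B))\le\delta$. Since $\delta$ is arbitrary, $\mathbf A\in\mathcal M_N(\mathcal P)$.

All the sets $\mathcal M_N(\mathcal P_n)$ lie in the compact space $\mathcal K_N$. They therefore converge to $\mathcal M_N(\mathcal P)$ in Hausdorff distance, and $\varrho(\mathcal P_n,\mathcal P)\to0$.

In the other direction, suppose that $\varrho(\mathcal P_n,\mathcal P)\to0$. By what we just proved, every weakly convergent subsequence has limit $\mathcal P$. Sequential compactness gives $\mathcal P_n\to\mathcal P$ weakly. This proves (1).

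**Proof of (2).** Injectivity was shown in §5, and the estimate follows from (M1) and (M2).

Given $\mathcal P\in\Pi_{\rm eq}$, choose a dense sequence in $\mathcal P$. By directedness there is an increasing sequence $\mathbf X_n\in\mathcal P$ such that $\mathbf X_n$ dominates the first $n$ terms. Then $\mathcal P_{\mathbf X_n}\to\mathcal P$, so the image is dense.

To see that the map is not an embedding, let $W_n$ consist of $n$ points at mutual distance $1$, with uniform measure. Let $\mathbf W_n$ be $W_n$ with the full symmetric group. Every invariant pseudometric is a multiple of the metric. So every $\mathbf Y\prec\mathbf W_n$ has underlying space $tW_n$ for some $t\in[0,1]$.

By (F3), spaces $t_nW_n$ with $n\to\infty$ can $\square$-converge only if $t_n\to0$. The limit is then the one-point space $*$. Hence $\mathcal P_{\mathbf W_n}\to\{*\}$, the pyramid of $*$. However, the indicator of $\lfloor n/2\rfloor$ points is 1-Lipschitz, and its Ky Fan distance from the constants is at least $1/3$ for $n\ge2$. So $\mathbf W_n$ does not converge to $*$ in $d_{\rm conc}$.

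**Proof of (3).** The map is continuous and injective by (2), (F1) and (F4). Suppose that $\mathcal P_{\mathbf X_n}\to\mathcal P_{\mathbf Y}$ and $\mathcal P_{X_n}\to\mathcal P_Y$. By (F4), $d_{\rm conc}(X_n,Y)\to0$. By Theorem B, every subsequence of $(\mathbf X_n)$ has a further subsequence converging in $d_{\rm conc}$ to some $(Y,H')$. By (2), $\mathcal P_{(Y,H')}=\mathcal P_{\mathbf Y}$, so $(Y,H')\cong\mathbf Y$. Hence $d_{\rm conc}(\mathbf X_n,\mathbf Y)\to0$.

**Proof of (4).** We have $(Y,\{\mathrm{id}\})\prec\mathbf X$ if and only if $Y\prec X/G$. Therefore $Q(\mathcal P_{\mathbf X})=\mathcal P_{X/G}$, and
$$Q(\mathcal P)=\{Y:(Y,\{\mathrm{id}\})\in\mathcal P\}.\tag{7.2}$$
This set is nonempty, closed and downward closed. It is directed because a common upper bound $\mathbf X\in\mathcal P$ yields the common upper bound $X/G$. So $Q(\mathcal P)\in\Pi$.

Let $\mathcal P_n\to\mathcal P$. By Theorem A, every point of $Q(\mathcal P)$ is a limit of points of $Q(\mathcal P_n)$. By (7.2), every subsequential limit of points of $Q(\mathcal P_n)$ lies in $Q(\mathcal P)$. ∎

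## 8. Proof of Theorem D

We need a one-sided version of (M2).

**Lemma 8.1.** Let a compact group $K$ act continuously on $X$ and $Y$ by automorphisms, and let $\pi$ be a $K$-invariant coupling. Suppose that every 1-Lipschitz function $Y\to[-N,N]$ is within $\eta$, in $L^1(\pi)$, of a 1-Lipschitz function $X\to[-N,N]$. Then every element of $\mathcal M_N(Y,K)$ is within $2N\sqrt\eta$ of $\mathcal M_N(X,K)$.

*Proof.* Let $R$ be the image of $K$ in $\operatorname{Aut}(X)\times\operatorname{Aut}(Y)$, and let $\lambda$ be its Haar measure. Given $F'$ and $\kappa'$ for $Y$, approximate $F'$ coordinatewise by $F\in\mathcal F_N(X)$, and transfer $\kappa'$ through $\lambda$ by $(*)$. By (6.2) and the invariance of $\pi$, the hypothesis of Lemma 6.3 holds with bound $N\eta$. ∎

In this section $\|\cdot\|$ is the Euclidean norm, and products of vectors are coordinatewise. We put $Z=(Z_1,\dots,Z_n)$ and realize $\zeta$ as $\sqrt n\,Z/\|Z\|$.

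**Step 1: replacing $\mathbb Z_j$ by $U(1)$.** A function in $\operatorname{Lip}_1(E_j)$ pulls back to an $a_{1j}$-Lipschitz function $f$ on the sphere of radius $\sqrt n$. Expand $f=\sum_df_d$ in spherical harmonics. The Laplace eigenvalue in degree $d$ is $d(d+2n-2)/n\ge d$. Hence $\sum_dd\,\|f_d\|_{L^2}^2\le a_{1j}^2$.

On harmonics of degree $d$, the rotation $e^{i\theta}$ has eigenvalues $e^{il\theta}$ with $|l|\le d$, and $|e^{il\theta}-1|^2\le2d|\theta|$. Therefore
$$\|f\circ e^{i\theta}-f\|_{L^2}^2\le2a_{1j}^2|\theta|.$$
Chebyshev's inequality gives $\mathsf k(u,v)^3\le\|u-v\|_{L^2}^2$. Use the diagonal coupling, and match each element of $U(1)$ with a nearest $j$-th root of unity. This gives
$$d_{\rm conc}\big((E_j,\mathbb Z_j),(E_j,U(1))\big)\le(7a_{1j}^2/j)^{1/3}\to0.\tag{8.1}$$

Now let $K$ be $U(1)$ or the trivial group. The pyramids $\mathcal P_{(\Gamma_a^m,K)}$ increase with $m$. The closure $\mathcal P_a^K$ of their union is their weak limit, and so is a pyramid. We claim that
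$$\mathcal P_{(E_j,K)}\to\mathcal P_a^K.\tag{8.2}$$
By compactness, it suffices to show that every subsequential limit $\mathcal P$ equals $\mathcal P_a^K$. For the trivial group this is the convergence theorem of Kazukawa and Shioya [KS]. The comparison with axes that are eventually constant follows their approach.

**Step 2: $\mathcal P_a^K\subset\mathcal P$.** Projection to the first $m$ coordinates defines an equivariant factor of $(E_j,K)$. Since $(a_{ij}\zeta_i)_{i\le m}\to(a_iZ_i)_{i\le m}$ in probability, these factors $\square$-converge to $(\Gamma_a^m,K)$. So $(\Gamma_a^m,K)\in\mathcal P$ for every $m$.

**Step 3: $\mathcal P\subset\mathcal P_a^K$.** Fix $N$ and $\delta>0$. Choose $m$ with $a_m\le\inf_ia_i+\delta$, and put $b_i=a_{\min(i,m)}+\delta$. For large $j$ we have $a_{ij}\le b_i$ for all $i$. Thus $(E_j,K)\prec(E_b^n,K)$, where $E_b^n$ is the ellipsoid carrying the law of $b\zeta$.

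We first compare $E_b^n$ with $\Gamma_b^n$. Write $Z=(Z',Z'')\in\mathbb C^m\times\mathbb C^{n-m}$, and put $s=1-n^{-1/4}$. Let $P$ be the nearest-point projection of $\mathbb C^{n-m}$ onto the centered ball of radius $sb_m\sqrt n$. The map $\Psi(x',x'')=(x',s^{-1}Px'')$ is $s^{-1}$-Lipschitz.

With probability tending to $1$ we have $\|Z''\|\ge s\sqrt n$. On this event the second component of $\Psi(bZ)$ is $b_m\sqrt n\,Z''/\|Z''\|$, and so
$$\|\Psi(bZ)-b\zeta\|\le b_1\|Z'\|\,\Big|1-\frac{\sqrt n}{\|Z\|}\Big|+b_m\sqrt n\,\frac{\|Z'\|^2}{\|Z\|^2}.$$
The right side tends to $0$ in probability.

Any 1-Lipschitz function $f:E_b^n\to[-N,N]$ extends to $\mathbb C^n$ with the same bounds. The function $s\,f\circ\Psi$ is then 1-Lipschitz and bounded by $N$, and
$$\mathbb E\,|s f(\Psi(bZ))-f(b\zeta)|\le(1-s)N+\mathbb E\min\{2N,\|\Psi(bZ)-b\zeta\|\}\to0$$
uniformly in $f$. The coupling $(bZ,b\zeta)$ is $K$-invariant. By Lemma 8.1, $\mathcal M_N(E_b^n,K)$ lies within $o(1)$ of $\mathcal M_N(\Gamma_b^n,K)$.

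Next we compare $\Gamma_b^n$ with $\Gamma_a^n$. Put $c_i=(b_i^2-a_i^2)^{1/2}$, so that
$$c_i\le\eta:=\sqrt{2\delta(2a_1+\delta)}.$$
If $\tilde Z$ is an independent copy of $Z$, then $(aZ,\,aZ+c\tilde Z)$ is a $K$-invariant coupling of $\Gamma_a^n$ and $\Gamma_b^n$. For a 1-Lipschitz function $f:\mathbb C^n\to[-N,N]$, the function $\bar f(x)=\mathbb Ef(x+c\tilde Z)$ has the same bounds. The Gaussian Poincaré inequality gives
$$\|f(aZ+c\tilde Z)-\bar f(aZ)\|_{L^2}\le\eta.$$
By Lemma 8.1, $\mathcal M_N(\Gamma_b^n,K)$ lies within $2N\sqrt\eta$ of $\mathcal M_N(\Gamma_a^n,K)\subset\mathcal P_a^K$.

Together with (M1), these comparisons show that $\mathcal M_N(E_j,K)$ lies within $2N\sqrt\eta+o(1)$ of $\mathcal P_a^K$. Letting $j\to\infty$ and then $\delta\to0$ gives $\mathcal M_N(\mathcal P)\subset\mathcal P_a^K$. By (7.1), $\mathcal P\subset\mathcal P_a^K$. This proves (8.2).

**Step 4: conclusion.** By (8.1), (8.2) and Theorem C(2), $\mathcal P_{(E_j,\mathbb Z_j)}\to\mathcal P_a$. Theorem C(4) then gives the convergence of the quotients.

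Suppose that $a\in\ell^2$. The spaces $(\Gamma_a^m,K)$ are dominated by $(\Gamma_a^\infty,K)$ and $\square$-converge to it. Hence $\mathcal P_a^K=\mathcal P_{(\Gamma_a^\infty,K)}$. Using both choices of $K$, we obtain
$$\big(\mathcal P_{(E_j,\mathbb Z_j)},\mathcal P_{E_j}\big)\to\big(\mathcal P_{(\Gamma_a^\infty,U(1))},\mathcal P_{\Gamma_a^\infty}\big).$$
Theorem C(3) now gives convergence in $d_{\rm conc}$. ∎

## References

[G] M. Gromov, *Metric Structures for Riemannian and Non-Riemannian Spaces*, Birkhäuser, 1999, Chapter 3½.

[GSV] N. Gigli, K. Suzuki and S. Vincini, *Pyramids and extended metric measure spaces*, arXiv:2607.26626.

[KS] D. Kazukawa and T. Shioya, *High-dimensional ellipsoids converge to Gaussian spaces*, arXiv:2003.05105.

[MNN] F. Mémoli, T. Needham and T. N. Nguyen, *The G-equivariant Gromov–Wasserstein distance*, arXiv:2612.13644.

[NS] H. Nakajima and T. Shioya, *Convergence of group actions in metric measure geometry*, arXiv:2104.00187.

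[S1] T. Shioya, *Metric Measure Geometry*, IRMA Lectures in Mathematics and Theoretical Physics 25, EMS, 2016.

[S2] T. Shioya, *Metric measure limits of spheres and complex projective spaces*, arXiv:1402.0611.

[SY] T. Shioya and S. Yokota, *Hopf quotients of the infinite-dimensional Gaussian pyramid*, arXiv:2609.07030.

[Y1] S. Yokota, *Geometry of geometric data set II: Pyramid*, arXiv:2603.23325.

[Y2] S. Yokota, *Pyramidal compactification of asymmetric metric measure spaces via adjoint transport*, arXiv:2608.01145.
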